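\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\TCH}{{\rm TCH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\begin{document}
\title[Zero-cycles with modulus: a short proof]{A short proof of the
Gupta--Krishna theorems on zero-cycles with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
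Gupta and Krishna attached classes in relative $K$-theory to higher 0-cycles
with modulus. Over a regular semi-local ring essentially of finite type over a
field of characteristic zero, they proved that these classes identify the
additive higher Chow groups of relative 0-cycles with the relative Milnor
$K$-groups of truncated polynomial rings and, as pro-groups, with the relative
Quillen $K$-groups. We give a short proof of both results. It does not use the
de Rham--Witt complex, the theorems of R\"ulling and Krishna--Park, or the
sfs-moving lemma. It also shows that the cycle class map exists after doubling
the modulus, and with no change of modulus in characteristic zero.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
Bloch and Esnault \cite{BE} introduced additive 0-cycles in order to detect the
part of algebraic $K$-theory that comes from nilpotent elements. The resulting
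groups were identified with big de Rham--Witt forms by R\"ulling \cite{R} over
fields, and by Krishna and Park \cite{KP-dRW} over regular semi-local rings.
They are now viewed as special cases of the higher Chow groups with modulus of
Binda and Saito \cite{BS}.

A direct link with $K$-theory was established by Gupta and Krishna \cite{GK}.
They defined a cycle class map for 0-cycles with modulus on any regular
variety, and showed that it is a pro-isomorphism in the additive case in
characteristic zero. Their proof of the second result builds on the theorems
just mentioned, and through them on the long moving argument of \cite{KP-sfs}.
Our purpose is to prove both results directly from classical $K$-theory.

\subsection{Main results}\label{sec:MR}
The notation is recalled in \S~\ref{sec:Prelim}. The first theorem contains
\cite[Theorems~1.1 and~1.2]{GK}.

\begin{thm}\label{thm:1}
Suppose that $X$ is a regular quasi-projective scheme of pure dimension
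$d\ge1$ over a field $k$, that $D$ is an effective Cartier divisor on $X$, and
that $n\ge0$. The map $cyc_{X|D}$ defined on closed points in
\S~\ref{sec:Gen} induces the following homomorphisms.
\begin{enumerate}
\item $\CH^{d+n}(X|2D,n)\to K_n(X,D)$, and hence a morphism of pro-abelian
groups $\{\CH^{d+n}(X|mD,n)\}_m\to\{K_n(X,mD)\}_m$.
\item $\CH^{d+n}(X|D,n)_\Q\to K_n(X,D)_\Q$.
\item $\CH^{d+n}(X|D,n)\to K_n(X,D)$, if ${\rm char}(k)=0$ or $n=0$.
\end{enumerate}
They commute with proper push-forward, and with flat pull-back in relative
dimension zero.
\end{thm}

In \cite{GK}, the modulus in (1) is $(n+1)D$, and (3) is not asserted for
general pairs when $n\ge1$. The second theorem is \cite[Theorem~1.3]{GK}. We
write $R_m=R[t]/(t^{m+1})$, and a tilde denotes a group relative to the ideal
$(t)$.

\begin{thm}\label{thm:2}
Suppose that $R$ is a regular semi-local ring, essentially of finite type over
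a field $k$ of characteristic zero. For all $m\ge0$ and $n\ge1$, there is an
isomorphism
\[
cyc^M_R\colon\TCH^n(R,n;m)\xrightarrow{\ \cong\ }\wt K^M_n(R_m).
\]
Let $cyc_R$ be its composite with $\wt K^M_n(R_m)\to\wt K_n(R_m)$. Then:
\begin{enumerate}
\item If $R$ is a field, $cyc_R$ is the map given by Theorem~\ref{thm:1}.
\item Both maps are natural in $R$.
\item $cyc_R\colon\{\TCH^n(R,n;m)\}_m\to\{\wt K_n(R_m)\}_m$ is an isomorphism
of pro-abelian groups.
\end{enumerate}
\end{thm}

The proof also gives $\TCH^n(R,n;m)\cong(\Omega^{n-1}_{R/\Q})^m$. Thus, in
characteristic zero, the computation of these groups by R\"ulling and
Krishna--Park is a consequence of our argument rather than an input.

\subsection{Comments on earlier work}\label{sec:Comments}
Besides the foundations of $K$-theory, cyclic homology and intersection theory,
we use four classical results. They are Goodwillie's theorem, the
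Hochschild--Kostant--Rosenberg theorem, van der Kallen's presentation of $K_2$,
and the existence of Totaro's map from Milnor $K$-groups to higher Chow groups.
Each is stated where it is needed. The four steps of our proof compare with the
literature as follows.

(1) We keep the definition of $cyc_{X|D}$ from \cite{GK}, and the idea of
studying a symbol on a curve by localization. Our symbol identities are
variants of those in \cite[Lemma~4.1]{BK}, \cite[\S~2]{RS} and
\cite[\S~3.2]{GK}. We take all boundaries and transfers in Quillen $K$-theory,
so that Milnor norms and improved Milnor $K$-theory are not needed.

(2) The description of $\wt K^M_n(R_m)$ by differential forms goes back to
Bloch for $n=2$ and is known in general; see \cite{GT} and the references
there. We deduce it from Goodwillie's theorem and the case $n=2$. The
comparison with Quillen $K$-theory uses only the familiar grading by powers of
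$t$ (compare \cite{Hess}). This replaces the Adams operations and the
pro-vanishing of Andr\'e--Quillen homology used in \cite{GK}.

(3) Over a field, we write down the inverse of $cyc^M$ as a sum of tame
symbols. This replaces R\"ulling's theorem. The closest earlier result is the
description of additive 0-cycles by Milnor $K$-groups of Laurent series in
\cite{RS}, which relies on that theorem.

(4) We pass from fields to semi-local rings by a single homotopy. This replaces
the sfs-moving lemma \cite{KP-sfs}, the Witt-complex structure \cite{KP-aff}
and the main theorem of \cite{KP-dRW}. The homotopy comes from Quillen's
presentation trick \cite[\S~7.5]{Q}, in the form used by Ojanguren and Panin
\cite{OP}. What has to be added is the modulus condition. The idea of securing
it by a function of high order is present in Kai's moving lemma \cite{Kai} and
in the injectivity theorem for reciprocity presheaves \cite{KSY}. We carry it
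out through an inequality between valuations. We do not recover the smoothness
assertion of the sfs-moving lemma or the Witt-complex structure, as the two
theorems do not require them.

\subsection{An outline of the paper}
Section~\ref{sec:Prelim} contains the definitions. The four steps above occupy
\S\S~\ref{sec:CCM}--\ref{sec:Local}, in that order. Theorem~\ref{thm:1} is
proved in \S~\ref{sec:Prf-1} and Theorem~\ref{thm:2} in \S~\ref{sec:Prf-2}.

\section{Cycles with modulus and relative $K$-theory}\label{sec:Prelim}
This section sets up the notation and lists the formal properties of
$K$-theory that we use.

\subsection{The cycles with modulus}\label{sec:Cycles}
Let $\square=\P^1\setminus\{1\}$, and let $y_1,\dots,y_n$ be the coordinates of
$\square^n$. A face is obtained by setting some of them (possibly none) equal
to $0$ or $\infty$. An integral closed subscheme $Z\subset X\times\square^n$,
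not contained in $D\times\square^n$, satisfies the \emph{modulus condition} if
\[
\nu^*D\le\sum_j\nu^*\{y_j=1\},
\]
where $\nu\colon\ov Z^N\to X\times(\P^1)^n$ is the normalization of its
closure. Such a $Z$ is disjoint from $D\times\square^n$. It is
\emph{admissible} if it also meets all faces properly, and \emph{degenerate} if
it is pulled back along a coordinate projection $\square^n\to\square^{n-1}$.
The admissible cycles of codimension $p$, modulo the degenerate ones, form a
complex $z^p(X|D,*)$ with differential
$\partial=\sum_j(-1)^{j-1}(\partial^0_j-\partial^\infty_j)$. Its homology is
$\CH^p(X|D,*)$. Proper push-forward and flat pull-back are defined for
morphisms $h\colon(Y,h^*D)\to(X,D)$; see
\cite[Propositions~2.10 and~2.12]{KP-mod}. Finally,
\[
\TCH^n(R,n;m)=\CH^n(\A^1_R|(m+1)\{0\},n-1).
\]

\subsection{The relative $K$-theory}\label{sec:Rel-K}
We write $K(X,D)$ for the homotopy fiber of $K(X)\to K(D)$, and
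$\delta\colon K_{n+1}(D)\to K_n(X,D)$ for the boundary map. If $R$ is regular,
homotopy invariance shows that $\delta$ restricts to an isomorphism
\begin{equation}\label{eqn:delta}
\wt K_n(R_m)\xrightarrow{\ \cong\ }K_{n-1}(\A^1_R,(m+1)\{0\}).
\end{equation}
We treat it as an identification. For a semi-local ring $A$, the Milnor ring
$K^M_*(A)$ is the tensor algebra of $A^\times$ modulo the Steinberg relations,
and $\psi\colon K^M_*(A)\to K_*(A)$ is the canonical map. We use braces for
symbols in both theories, and put
$\wt K^M_n(R_m)=\Ker(K^M_n(R_m)\to K^M_n(R))$.

Let $X$ be regular and let $h\colon Y\to X$ be a proper morphism such that
$E=h^{-1}(D)$ is a Cartier divisor, possibly empty. Then $h$ has finite
Tor-dimension and is Tor-independent of $D\to X$. It therefore induces
$h_*\colon K(Y,E)\to K(X,D)$, compatibly with composition and flat base change
\cite[3.16--3.18]{TT}.

Let $x$ be a closed point of a regular integral curve over a field, with local
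ring $\sO_x$, valuation $v_x$ and function field $F$. The map
$K_*(\sO_x)\to K_*(F)$ is injective \cite[\S~7, Theorem~5.11]{Q}. The boundary
$\partial_x\colon K_{*+1}(F)\to K_*(k(x))$ is right $K_*(\sO_x)$-linear and
equals $v_x$ on $K_1(F)$ \cite[V.6]{W}. In particular,
\begin{equation}\label{eqn:tame}
\partial_x\{g,u_1,\dots,u_n\}=v_x(g)\{u_1(x),\dots,u_n(x)\}
\quad\text{for } g\in F^\times,\ u_j\in\sO_x^\times .
\end{equation}

\section{The cycle class map}\label{sec:CCM}
Here we prove Theorem~\ref{thm:1}. After recalling the map, we establish one
lemma on symbols and one on curves.

\subsection{The map on generators}\label{sec:Gen}
Let $Z\subset X\times\square^n$ be a closed subscheme which meets neither
$D\times\square^n$ nor a proper face, and whose projection $f\colon Z\to X$ is
finite. The $y_j$ are units on $Z$, and we put
\begin{equation}\label{eqn:class}
\langle Z\rangle=f_*\{y_1,\dots,y_n\}\in K_n(X,D).
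\end{equation}
The group $z^{d+n}(X|D,n)$ is free on the closed points $z$ of this kind.
Following \cite{GK}, we define $cyc_{X|D}([z])=\langle z\rangle$.

For a finite field extension, restriction followed by transfer is
multiplication by the degree. Hence $cyc_{X|D}$ commutes with proper
push-forward. If $Z$ is Artinian, a composition series of $\sO_Z$ filters every
vector bundle on $Z$ functorially, and Quillen's additivity theorem gives
$\langle Z\rangle=\sum_{z\in Z}{\rm length}(\sO_{Z,z})\langle z\rangle$. Since
\eqref{eqn:class} commutes with flat base change, $cyc_{X|D}$ commutes with
flat pull-back in relative dimension zero.

\subsection{Symbols on a curve}
Let $\sO$ be a discrete valuation ring with maximal ideal $\fm=(\pi)$ and
fraction field $F$. For $r\ge1$, let $U^r$ be the ideal of $K^M_*(F)$ generated
by $1+\fm^r$. Let $V^r\subset U^r$ be the subgroup generated by the symbols
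$\{a,u_1,\dots,u_s\}$ with $a\in1+\fm^r$, $s\ge0$ and $u_j\in\sO^\times$.

\begin{lem}\label{lem:Symbols}
For $i,j,r\ge1$, we have $U^iU^j\subset U^{i+j}$, $U^{r+1}\subset V^r$ and
$rU^r\subset V^r$. If $r$ is invertible in $\sO$, then $U^r=V^r$.
\end{lem}
\begin{proof}
Let $0\ne a\in\fm^i$ and $b\in\fm^j$. Since $1-a(1-b)$ lies in
$(1-a)(1+\fm^{i+j})$, we have
\[
0=\{1-a(1-b),a(1-b)\}\equiv\{1-a,a(1-b)\}=\{1-a,1-b\}\pmod{U^{i+j}}.
\]
This is the first inclusion.

As $\{\pi,\pi\}=\{\pi,-1\}$, it suffices to check the other two on symbols
$\{a,\pi\}$. If $a\in1+\fm^{r+1}$, put $u=a+(1-a)/\pi\in1+\fm^r$. Then
$a(1-\pi)=1-u\pi$, so that
\[
\{a,\pi\}=\{1-u\pi,\pi\}=\{u,1-u\pi\}\in V^r.
\]
Any other $a\in1+\fm^r$ has the form $1-u\pi^r$ with $u$ a unit, and then
$r\{a,\pi\}=-\{a,u\}\in V^r$. Finally, if $r$ is invertible, then
$(1+\fm^r)/(1+\fm^{r+1})$ is $r$-divisible, whence $U^r=rU^r+U^{r+1}$.
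\end{proof}

\begin{lem}\label{lem:Rec}
Let $C$ be a regular integral curve over a field, with function field $F$, and
let $E$ be an effective divisor on $C$. Suppose that $g\in K_{n+1}(F)$ lies in
$K_{n+1}(\sO_x)$ for every $x\in E$, and let $\ov g\in K_{n+1}(E)$ be given by
its reductions at these points. Then
\[
\sum_{x\notin E}i_{x*}\partial_x(g)=\delta(\ov g)\quad\text{in }K_n(C,E),
\]
where $i_x$ is the inclusion of the closed point $x$.
\end{lem}
\begin{proof}
Let $A$ be the semi-local ring of $C$ at $E$, with $A=F$ if $E$ is empty. Since
$\partial_x(g)=0$ for $x\in E$, the element $g$ lifts to $K_{n+1}(A)$. The lift
restricts to $\ov g$ because each $K_{n+1}(\sO_x)\to K_{n+1}(F)$ is injective.
Now compare the boundary maps in the morphism of fiber sequences
\[
\xymatrix@R1.3pc{
\bigoplus_{x\notin E}K(k(x))\ar[r]\ar[d]_{(i_{x*})}&K(C)\ar[r]\ar@{=}[d]&
K(A)\ar[d]\\
K(C,E)\ar[r]&K(C)\ar[r]&K(E),}
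\]
whose top row is the localization sequence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}\label{sec:Prf-1}
Functoriality was checked in \S~\ref{sec:Gen}. It remains to compute
$cyc_{X|D}(\partial W)$ for an admissible integral curve
$W\subset X\times\square^{n+1}$. Let $C=\ov W^N$, let $h\colon C\to X$ be the
projection, and put $E=h^*D=\sum r_x[x]$. Let $g=\{g_1,\dots,g_{n+1}\}$ be the
symbol of the coordinate functions on $C$.

Let $x\in C$ be a closed point. If $x$ does not lie over $W$, then some
$g_j(x)=1$, and $\partial_x(g)=0$ by linearity. If $x$ lies over a point
$w\in W$, then $x\notin E$ and at most one $g_j$ is not a unit at $x$. So
\eqref{eqn:tame} computes $\partial_x(g)$. Moreover, $x$ contributes
$v_x(g_j)[k(x):k(w)][w]$ to $(\partial^0_j-\partial^\infty_j)W$. Summing over
$x$, we obtain
\begin{equation}\label{eqn:boundary}
cyc_{X|D}(\partial W)=h_*\sum_{x\notin E}i_{x*}\partial_x(g).
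\end{equation}

An element of $V^{r_x}$ comes from $K_*(\sO_x)$ and reduces to zero modulo
$\fm_x^{r_x}$. By Lemma~\ref{lem:Rec}, an integer $N$ therefore kills
\eqref{eqn:boundary} as soon as $Ng\in V^{r_x}$ for all $x\in E$.

The modulus condition says that $\sum_j\max(0,v_x(g_j-1))\ge r_x$. By
Lemma~\ref{lem:Symbols}, it implies $g\in U^{r_x}$. The same lemma allows
$N=\prod_{x\in E}r_x$ in general, and $N=1$ if ${\rm char}(k)=0$. If $n=0$, we
can take $N=1$ because $U^r$ and $V^r$ agree in degree one. This proves (2) and
(3). If $W$ has modulus $2D$, then $g\in U^{2r_x}\subset U^{r_x+1}\subset
V^{r_x}$, which proves (1). \qed

\section{The $K$-theory of truncated polynomial rings}\label{sec:Trunc}
From now on, $R$, $m$ and $n$ are as in Theorem~\ref{thm:2}. In this section we
locate $\wt K^M_n(R_m)$ inside $\wt K_n(R_m)$. Differential forms, Hochschild
homology and cyclic homology are taken over $\Q$.

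\subsection{Recollection of three classical theorems}\label{sec:Classical}
Let $A$ be a commutative $\Q$-algebra. The antisymmetrization map
$\epsilon\colon\Omega^*_A\to HH_*(A)$ carries $d$ to Connes' operator $B$, and
the Dennis trace $K_n(A)\to HH_n(A)$ sends $\{a_1,\dots,a_n\}$ to
$\epsilon(\dlog a_1\wedge\dots\wedge\dlog a_n)$; see \cite[\S\S~2.3,~8.4]{L}.
We use the following results.
\begin{enumerate}
\item[(a)] For a nilpotent ideal $I\subset A$, there is an isomorphism
$K_n(A,I)\cong HC_{n-1}(A,I)$ whose composite with
$B\colon HC_{n-1}(A,I)\to HH_n(A,I)$ is the Dennis trace
(Goodwillie \cite{Good}; see also \cite{CW}).
\item[(b)] If $A$ is a filtered colimit of smooth $\Q$-algebras, as $R$ and
$R[t]$ are, then $\epsilon$ is an isomorphism
(Hochschild--Kostant--Rosenberg \cite[Theorem~3.4.4]{L}).
\item[(c)] If $A$ is semi-local, then $\psi\colon K^M_2(A)\to K_2(A)$ is an
isomorphism (van der Kallen \cite{vdK}; the residue fields of $A$ are
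infinite). In particular, Milnor symbols over $A$ are skew-symmetric.
\end{enumerate}

\subsection{The weight decomposition}
We grade $R_m$ by giving $R$ weight $0$ and $t$ weight $1$.

\begin{lem}\label{lem:Weights}
The group $\wt K_n(R_m)$ is a $\Q$-vector space, graded by weights
$1,\dots,nm$, naturally in $R$ and $m$. Its part $\wt K_n(R_m)_{\le m}$ of
weights at most $m$ contains $\psi(\wt K^M_n(R_m))$. There is a natural
isomorphism
\begin{equation}\label{eqn:forms}
\wt K_n(R_m)_{\le m}\cong tR_m\otimes_R\Omega^{n-1}_R
\end{equation}
which sends $\{\exp a,b_1,\dots,b_{n-1}\}$ to
$a\otimes\dlog b_1\wedge\dots\wedge\dlog b_{n-1}$ for $a\in tR_m$ and
$b_j\in R^\times$.
\end{lem}
\begin{proof}
In positive weights, Connes' sequence for a graded $\Q$-algebra breaks up into
exact sequences $0\to HC_{i-1}\to HH_i\to HC_i\to0$
\cite[Theorem~4.1.13]{L}. By (a), the Dennis trace thus identifies
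$\wt K_n(R_m)$ with the graded subspace $B(\wt{HH}_{n-1}(R_m))$ of
$HH_n(R_m)$. Its weights are at most $nm$, because $HH_{n-1}(R_m)$ is a
subquotient of $R_m^{\otimes n}$.

The Hochschild complexes of $R_m$ and $R[t]$ agree in weights at most $m$.
Also, $\Omega^*_{R_m}=\Omega^*_{R[t]}/(t^{m+1},t^mdt)$ is exactly the part of
$\Omega^*_{R[t]}$ in these weights. By (b), $\epsilon$ identifies
$\Omega^*_{R_m}$ with $HH_*(R_m)_{\le m}$. It follows that symbols have weights
at most $m$, and that $\wt K_n(R_m)_{\le m}=d\wt\Omega^{n-1}_{R_m}$.

For $1\le w\le m$ and $\omega\in\Omega^*_R$, we have
$d(t^w\omega)=wt^{w-1}dt\wedge\omega+t^wd\omega$. This shows that $d$ is
injective on $t^w\Omega^*_R$, and that every form of weight $w$ lies in
$t^w\Omega^*_R$ modulo exact forms. So $d$ maps $tR_m\otimes_R\Omega^{n-1}_R$
isomorphically onto $d\wt\Omega^{n-1}_{R_m}$. The formula for symbols follows
from $\dlog(\exp a)=da$.
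\end{proof}

\subsection{Milnor versus Quillen $K$-theory}
The next proof reduces everything to degree two, where (c) applies.

\begin{prop}\label{prop:Milnor}
The map $\psi\colon\wt K^M_n(R_m)\to\wt K_n(R_m)_{\le m}$ is an isomorphism.
Its source is generated by the symbols $\{f,b_1,\dots,b_{n-1}\}$ with
$f\in1+tR_m$ and $b_j\in R^\times$.
\end{prop}
\begin{proof}
Since $\{b,b\}$ is $2$-torsion and $tR_m$ is divisible, there is a homomorphism
\[
\theta_n\colon tR_m\otimes_\Z{\textstyle\bigwedge^{n-1}}R^\times\to
\wt K^M_n(R_m),\qquad
a\otimes b_1\wedge\dots\wedge b_{n-1}\mapsto\{\exp a,b_1,\dots,b_{n-1}\}.
\]
Under \eqref{eqn:forms}, the composite $\psi\theta_n$ is obtained from the
$R$-linear map
\[
R\otimes_\Z R^\times\to\Omega^1_R,\qquad a\otimes b\mapsto a\dlog b,
\]
by taking the $(n-1)$-st exterior power and tensoring with the free module
$tR_m$. This $R$-linear map is surjective, since every element of $R$ differs
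from a unit by a rational number. Hence $\psi\theta_n$ is surjective and, for
$n\ge2$, its kernel is $\Ker(\psi\theta_2)\wedge\bigwedge^{n-2}R^\times$. It
remains to show that $\theta_n$ is surjective and vanishes on
$\Ker(\psi\theta_n)$.

For $n\le2$, both claims hold because $\psi$ is injective, by (c). For larger
$n$, the vanishing follows from the case $n=2$ by multiplying with symbols. As
$R_m^\times=R^\times\times(1+tR_m)$, the group $\wt K^M_n(R_m)$ is generated by
symbols whose entries lie in $R^\times$ or $1+tR_m$, with at least one of the
second kind. By the surjectivity of $\theta_2$, we can reduce the number of
entries of the second kind until only one is left. So $\theta_n$ is surjective.
\end{proof}

\begin{cor}\label{cor:Pro}
The map $\psi\colon\{\wt K^M_n(R_m)\}_m\to\{\wt K_n(R_m)\}_m$ is a
pro-isomorphism. If $R$ is a domain with fraction field $F$, then
$\wt K^M_n(R_m)\to\wt K^M_n(F_m)$ is injective.
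\end{cor}
\begin{proof}
At each level, $\psi$ is injective. Its cokernel has only weights greater than
$nm$ at level $nm$, and only weights at most $nm$ at level $m$. So the
transition map between these cokernels is zero. The second assertion follows
from \eqref{eqn:forms}, since $\Omega^{n-1}_R$ is a flat $R$-module.
\end{proof}

\section{The cycle class map for fields}\label{sec:Fields}
We now prove that the cycle class map gives the required isomorphism over a
field $F$ of characteristic zero. We abbreviate $\TCH^n(R,n;m)$ to $T(R)$.
Theorem~\ref{thm:1}(3) and \eqref{eqn:delta} provide
$cyc_F\colon T(F)\to\wt K_n(F_m)$.

For $f\in1+tR[t]$ and $b=(b_1,\dots,b_{n-1})\in(R^\times)^{n-1}$, let
\[
Z(f,b)=\{f(t)=0,\ y_1=b_1,\ \dots,\ y_{n-1}=b_{n-1}\}
\subset\A^1_R\times\square^{n-1}.
\]
This scheme is open in $\Spec R[t]/(f)$, so it is flat and quasi-finite over
$R$. Its closure meets neither $\{t=0\}$ nor a proper face. It therefore has a
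class $[Z(f,b)]\in T(R)$.

\subsection{From symbols to cycles}
We first construct the map which will turn out to be the inverse.

\begin{lem}\label{lem:Sigma}
There is a homomorphism $\sigma_F\colon\wt K^M_n(F_m)\to T(F)$ such that
$cyc_F\circ\sigma_F=\psi$ and $\sigma_F\{f,b_1,\dots,b_{n-1}\}=[Z(f,b)]$.
\end{lem}
\begin{proof}
For any field $L$, Totaro \cite{T} defines a homomorphism
$K^M_{n-1}(L)\to\CH^{n-1}(L,n-1)$. It sends a symbol with entries different
from $1$ to the point with these coordinates. Composing it with push-forward
gives $\iota_x\colon K^M_{n-1}(F(x))\to T(F)$ for each closed point $x\ne0$ of
$\A^1_F$. We put
\[
\rho=\sum_{x\ne0}\iota_x\partial^M_x\colon K^M_n(F(t))\to T(F),
\]
where $\partial^M_x$ is the tame symbol, normalized as in \eqref{eqn:tame}.

Call $g=(g_1,\dots,g_n)\in(F(t)^\times)^n$ \emph{coprime} if the $g_j$ are
units at $0$ and their divisors on $\A^1_F$ have pairwise disjoint supports.
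For such $g$, formula \eqref{eqn:tame} computes both $\partial^M_x\{g\}$ and
$\partial_x\{g\}$. So Lemma~\ref{lem:Rec} gives
\begin{equation}\label{eqn:rho}
cyc_F(\rho\{g\})=\delta\psi\{\ov g_1,\dots,\ov g_n\},
\end{equation}
where bars denote images in $F_m$. Moreover, the graph of $g$ in
$\A^1_F\times\square^n$ meets the faces properly, and its boundary represents
$\rho\{g\}$. If some $\ov g_j=1$, this graph is empty or satisfies the modulus
condition, and therefore $\rho\{g\}=0$.

By the Chinese remainder theorem, a unit of $F_m$ lifts to a polynomial prime
to any given nonzero polynomial. For $a_1,\dots,a_n\in F_m^\times$, we choose
pairwise coprime polynomial lifts $g_j$ and set
$\sigma(a_1,\dots,a_n)=\rho\{g\}$. To compare two choices, take a third one
$g'$ prime to both, and replace $g_j$ by $g'_j$ one index at a time. Each step
changes the value by $\rho$ of a coprime tuple with entry $g_j/g'_j$, which is
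zero by the above. So $\sigma$ is well defined.

It is multilinear, as a product of lifts is a lift of the product. It satisfies
the Steinberg relation, as $a$ and $1-a$ have coprime lifts of the form $p$ and
$1-p$. Hence $\sigma$ is defined on $K^M_n(F_m)$, and we let $\sigma_F$ be its
restriction. The two formulas follow from \eqref{eqn:rho} and
\eqref{eqn:tame}.
\end{proof}

\subsection{The main result for fields}
Every 0-cycle becomes a sum of rational points over a finite extension, and
rational points lie in the image of $\sigma$. We descend by a transfer.

\begin{thm}\label{thm:Fields}
The map $\sigma_F$ is an isomorphism. Thus $cyc_F=\psi\circ cyc^M_F$, where
$cyc^M_F=\sigma_F^{-1}$.
\end{thm}
\begin{proof}
It is injective because $\psi$ is. Let $z$ be an admissible closed point. We
show that $[z]$ lies in the image of $\sigma_F$.

Put $F'=F(z)$, and let $L/F$ be a finite Galois extension containing $F'$, of
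degree $N$. The point $z$ is the push-forward of an $F'$-rational point, which
has the form $Z(1-at,b)$. Choose $f\in1+tF'[t]$ with
$f^N\equiv1-at\pmod{t^{m+1}}$, and let $\beta\in T(F)$ be the push-forward of
$[Z(f,b)]$. Lemma~\ref{lem:Sigma}, applied to $F'$, gives $N\beta=[z]$. The
pull-back of $\beta$ to $L$ is
\[
\beta_L=\sum_{\tau}[Z(\tau f,\tau b)],
\]
where $\tau$ runs over the $F$-embeddings $F'\to L$. Thus
$\beta_L=\sigma_L(\eta)$ for some $\eta$.

The map $\wt K_n(F_m)\to\wt K_n(L_m)$ preserves weights. It is injective,
because its composite with the transfer is multiplication by $N$. It sends
$cyc_F(\beta)$ to $cyc_L(\beta_L)=\psi(\eta)$. So $cyc_F(\beta)$ has weights at
most $m$, and Proposition~\ref{prop:Milnor} gives $\xi\in\wt K^M_n(F_m)$ with
$\psi(\xi)=cyc_F(\beta)$ and $\xi_L=\eta$.

The map $\sigma$ commutes with extension of scalars, as one sees on the
generators $\{f,b_1,\dots,b_{n-1}\}$. Hence $\beta-\sigma_F(\xi)$ vanishes in
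$T(L)$. Pushing forward to $F$, we get $[z]=N\beta=\sigma_F(N\xi)$.
\end{proof}

\section{The cycle class map for semi-local rings}\label{sec:Local}
In this last section, we reduce Theorem~\ref{thm:2} to the case of fields. All
the groups involved respect finite products of rings (use
Proposition~\ref{prop:Milnor} for $\wt K^M_n$). So we assume that $R$ is a
domain which is not a field, and let $F$ be its fraction field.

We write $X=\Spec R$ as the semi-localization of a smooth integral affine
$k$-scheme $Y=\Spec A$, of dimension $d\ge1$, at a finite set $\Sigma$ of
points. The dimension of an integral scheme essentially of finite type over $k$
will mean the transcendence degree of its function field.

\subsection{The modulus condition as an inequality}
The coordinate $z=y/(y-1)$ identifies $\square$ with $\A^1$, and the faces
$y=0,\infty$ with $z=0,1$. Valuations may have any rank and are written
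multiplicatively. We put $\|a\|=\max(1,|a|)$, and call a ring \emph{bounded} if
$|a|\le1$ for all its elements $a$. A \emph{valued point} of a scheme is a
point with values in a valued field. At a valued point of
$\A^1\times\square^r$, we set
\[
\lambda=|t|^{m+1}\,\|z_1\|\cdots\|z_r\|.
\]

\begin{lem}\label{lem:Modulus}
Let $A'$ be a domain essentially of finite type over $k$. For an integral
closed subscheme $Z\subset\A^1_{A'}\times\square^r$, the following are
equivalent.
\begin{enumerate}
\item $Z$ satisfies the modulus condition for $(m+1)\{0\}$.
\item $\lambda\ge1$ for every valuation of $k(Z)$ for which $A'$ is bounded.
\item There is a finite set $S\subset A'$ such that
$\lambda\cdot\max_{a\in S}|a|\ge1$ at every valued point of $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Each condition implies that $t\ne0$ in $k(Z)$. Note also that $\lambda<1$
forces $|t|<1$. So in (2) we may assume that $A'[t]$ is bounded, which means
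that the valuation has a center on $\ov Z^N$. Then $\lambda^{-1}$ is the value
of a local equation of $\sum_j\nu^*\{y_j=1\}-(m+1)\nu^*\{t=0\}$. As $\ov Z^N$
is normal, (1) and (2) are equivalent. Clearly (3) implies (2).

Assume (2). Let $M\subset\sO(Z)$ consist of the monomials
$t^{m+1}\prod_{j\in J}z_j$ for $J\subset\{1,\dots,r\}$, so that
$\lambda=\max_{\mu\in M}|\mu|$. Consider the $A'[t]$-subalgebra of $\sO(Z)$
generated by $M$. If $M$ were contained in one of its prime ideals, a valuation
of $k(Z)$ centered at that prime would contradict (2). Hence $1$ is an
$A'[t]$-linear combination of non-empty products of elements of $M$. Let $S$
consist of $1$ and the coefficients in $A'$ of this relation. At a valued point
with $\lambda<1$, the relation gives $1\le\lambda\cdot\max_{a\in S}|a|$. At the
other points, this holds because $1\in S$.
\end{proof}

\subsection{A relative curve}
The next lemma is the construction of Quillen and Ojanguren--Panin, with an
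added growth condition (3).

\begin{lem}\label{lem:Curve}
Let $U\subset Y$ be a dense open subset and $S\subset A$ a finite set. There
are an affine $X$-scheme $C$ of pure dimension $d+1$, an essentially smooth map
$q\colon C\to Y$, a section $\Delta\subset C$ over $X$ on which $q$ is the
inclusion $X\to Y$, and a function $g\in\sO(C)$, with the following properties.
\begin{enumerate}
\item The map $C\to\A^1_X$ defined by $g$ is finite.
\item As schemes, $\{g=0\}=\Delta\amalg\Gamma_0$ and $\{g=1\}=\Gamma_1$, where
$q(\Gamma_0\cup\Gamma_1)\subset U$.
\item At every valued point of $C$ where $R$ is bounded, $|q^*a|\le\|g\|$ for
all $a\in S$.
\end{enumerate}
\end{lem}
\begin{proof}
Embed $Y$ in an affine space and take general linear forms $l_1,\dots,l_d$.
Since $k$ is infinite, we may assume that $(l_1,\dots,l_d)$ is finite on $Y$,
and that $(l_1,\dots,l_{d-1})\colon Y\to\A^{d-1}$ is smooth at $\Sigma$ and
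finite on $Y\setminus U$. Let $C=X\times_{\A^{d-1}}Y$, with second projection
$q$ and diagonal $\Delta$. Then $q$ is essentially smooth and $C$ is regular of
pure dimension $d+1$. So the ideal $I$ of $\Delta$ is invertible. The ring
$\sO(C)$ is finite over $R[s]$, where $s=q^*l_d$. The reduced scheme
$Q=\Delta\cup q^{-1}(Y\setminus U)$ is finite over $X$, and hence semi-local.

Choose $h\in I$ generating $I$ at the closed points of $Q$, and a monic
polynomial $P\in R[s]$ vanishing on $Q$. The integral equations over $R[s]$ of
$h$ and of the $q^*a$, for $a\in S$, provide an integer $e\ge1$ such that
\[
|h|\le\|s\|^e\quad\text{and}\quad|q^*a|\le\|s\|^e
\]
at all valued points where $R$ is bounded. We put
\[
g=c\,(h+P^{e+1}),
\]
with $c\in k^\times$ chosen so that $g-1$ vanishes at no closed point of $Q$.
Since $P$ lies in $I$ and vanishes on $Q$, Nakayama's lemma shows that $g$
generates $I$ in a neighborhood of $Q$. This gives (2).

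Consider a valued point where $R$ is bounded. If $|s|>1$, then $|P|\ge|s|$, and
hence $|g|=|P|^{e+1}>|s|^e$. So $\|s\|^e\le\|g\|$ in all cases, which gives
(3). This inequality also shows that if $R[g]$ is bounded, then so is $R[s]$,
and hence $\sO(C)$. By the valuative criterion, the affine map $C\to\A^1_X$ is
proper. This gives (1).
\end{proof}

\subsection{The moving lemma}
By a \emph{finite cycle} we mean an integral closed subscheme of
$\A^1_X\times\square^{n-1}$ which is finite and surjective over $X$, and meets
neither $\{t=0\}$ nor a proper face. It is closed in $\A^1_X\times(\P^1)^{n-1}$,
so it is admissible, and its boundary is zero.

\begin{prop}\label{prop:Moving}
The group $T(R)$ is generated by finite cycles, and $T(R)\to T(F)$ is
injective.
\end{prop}
\begin{proof}
We use the fact that proper intersections with Cartier divisors commute with
one another, with flat pull-back and with proper push-forward
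\cite[\S\S~2.3,~2.4]{F}. Let $\alpha\in T(R)$.

\emph{Step 1: spreading out.} Let $Z$ be the closure over $Y$ of a
representative of $\alpha$. We shrink $Y$ around $\Sigma$ so that $A$ contains
a set $S$ as in Lemma~\ref{lem:Modulus}(3) for all components of $Z|_X$. The
components of $Z$ then satisfy Lemma~\ref{lem:Modulus}(2). An irreducible
closed set with no point over $X$ has an image in $Y$ whose closure misses
$\Sigma$. So, after further shrinking, every component of every face of a
component of $Z$ has its generic point over $X$. Then $Z$ is admissible and
$\partial Z$ is degenerate. We enlarge $S$ so that Lemma~\ref{lem:Modulus}(3)
holds for all components of $Z$.

The cycle $Z$ has dimension $d$, and its proper faces have smaller dimension.
So there is a dense affine open $U\subset Y$ over which the support of $Z$ is
finite and meets no proper face.

Suppose that $\alpha_F=0$. Then $Z_F$ is the boundary of an admissible cycle
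over $F$, as there are no degenerate 0-cycles. In this case we shrink $U$ so
that $Z|_U=\partial W$ for an admissible cycle $W$ over $U$. By generic
flatness, we may assume that the components of $W$ and all their faces are flat
over $U$.

We now apply Lemma~\ref{lem:Curve} to $U$ and $S$. For $i=0,1$, the projection
$\pi_i\colon\Gamma_i\to X$ is finite. For a cycle $V$ over $U$, we put
\[
\gamma_i(V)=\pi_{i*}(\Gamma_i\cdot q^*V)
\]
whenever the intersection is proper. The part of $q^*Z$ over $\Gamma_i$ is
finite over $X$ and meets neither $\{t=0\}$ nor a proper face. Hence
$\gamma_i(Z)$ is defined and is a linear combination of finite cycles.

\emph{Step 2: the homotopy.} We use $g$ as a new first $z$-coordinate. This
defines a finite map
\[
\phi\colon C\times\A^1\times\square^{n-1}\to X\times\A^1\times\square^n.
\]
We claim that $H=\phi_*q^*Z$ is admissible. The cycle $q^*Z$ meets the faces of
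$\square^{n-1}$ properly, since $q$ is flat. Its restriction to $\Delta$ is
$Z|_X$, and its restrictions to $\Gamma_0$ and $\Gamma_1$ were just described.
By Lemma~\ref{lem:Curve}(2), $H$ therefore meets all faces properly.

Take a valuation on the function field of a component of $H$ for which $R$ is
bounded, and extend it to a component of $q^*Z$ lying above. This gives valued
points of $C$ and of a component of $Z$. Let $\lambda_H$ and $\lambda_Z$ be the
values of $\lambda$ on $H$ and $Z$. By Lemmas~\ref{lem:Curve}(3)
and~\ref{lem:Modulus}(3),
\[
\lambda_H=\lambda_Z\cdot\|g\|\ \ge\ \lambda_Z\cdot\max_{a\in S}|q^*a|\ \ge\ 1.
\]
So $H$ satisfies the modulus condition, and the claim is proved. Its boundary
is
\[
\partial H=Z|_X+\gamma_0(Z)-\gamma_1(Z)-\phi_*q^*(\partial Z).
\]
The last term is degenerate, since $\phi$ and $q$ do not involve the
coordinates of $\square^{n-1}$. It is admissible because the other terms are.
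We conclude that
\begin{equation}\label{eqn:moved}
\alpha=[\gamma_1(Z)]-[\gamma_0(Z)],
\end{equation}
which proves the first assertion.

\emph{Step 3: injectivity.} Suppose that $\alpha_F=0$, and let $W$ be as in
Step~1. By flatness, the intersection of $W$ with a face of codimension $c\ge0$
has fibers of dimension at most $1-c$ over $U$. Its inverse image over
$\Gamma_i$ thus has dimension at most $d+1-c$. Hence $\gamma_i(W)$ is defined,
meets all faces properly, and has boundary $\gamma_i(\partial W)=\gamma_i(Z)$.

Extend a valuation as in Step~2. If $R$ is bounded, then so is the finite
$R$-algebra $\sO(\Gamma_i)$, and hence so is $\sO(U)$.
Lemma~\ref{lem:Modulus}(3) for $W$ now gives $\lambda\ge1$. Thus $\gamma_i(W)$
is admissible, and $\alpha=0$ by \eqref{eqn:moved}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}\label{sec:Prf-2}
By Proposition~\ref{prop:Moving} and Theorem~\ref{thm:Fields}, the composite
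\begin{equation}\label{eqn:final}
T(R)\to T(F)\xrightarrow{cyc^M_F}\wt K^M_n(F_m)
\end{equation}
is injective. By Corollary~\ref{cor:Pro}, $\wt K^M_n(R_m)$ is a subgroup of its
target. We show that this subgroup is its image.

The composite sends $[Z(f,b)]$ to $\{f,b_1,\dots,b_{n-1}\}$. So its image
contains $\wt K^M_n(R_m)$, by Proposition~\ref{prop:Milnor}. Conversely, let
$Z$ be a finite cycle. By flat base change, the class
$\langle Z\rangle\in\wt K_n(R_m)$ of \eqref{eqn:class} maps to $cyc_F([Z_F])$.
The latter has weights at most $m$, so it is also the image of the component of
$\langle Z\rangle$ in $\wt K_n(R_m)_{\le m}=\psi(\wt K^M_n(R_m))$. Hence
$cyc^M_F([Z_F])\in\wt K^M_n(R_m)$. As finite cycles generate $T(R)$,
\eqref{eqn:final} defines an isomorphism
\[
cyc^M_R\colon T(R)\xrightarrow{\ \cong\ }\wt K^M_n(R_m),\qquad
[Z(f,b)]\mapsto\{f,b_1,\dots,b_{n-1}\}.
\]
It is the only homomorphism compatible with $cyc^M_F$, so it agrees with the
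map of \cite{GK}.

Assertion (1) is part of Theorem~\ref{thm:Fields}. For (2), let
$\varphi\colon R\to R'$ be a homomorphism. The pull-back $\varphi^*$ of
additive higher Chow groups (\cite{Kai}, \cite[\S~4]{KP-aff}) is the usual
pull-back on cycles in good position. Since $Z(f,b)$ is flat over $R$ and meets
no proper face, $\varphi^*[Z(f,b)]=[Z(\varphi f,\varphi b)]$. The isomorphism
above shows that these classes generate $T(R)$, and (2) follows. Assertion (3)
follows from Corollary~\ref{cor:Pro}. \qed

\end{document}
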